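\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[lmargin=34mm,rmargin=34mm,tmargin=33mm,bmargin=33mm]{geometry}
\renewcommand{\baselinestretch}{1.12}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\CP}[2]{\ensuremath{#1\,\square\,#2}}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceil}[1]{\lceil#1\rceil}

\begin{document}

\title[Short Proofs on Metric Dimension]{Short Proofs on the Metric Dimension\\ of Cartesian Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{metric dimension} $\beta(G)$ is the least number of vertices needed to tell all vertices of a graph $G$ apart by distances. C\'aceres et al.\ constructed $k$-connected graphs $G$ with $\beta(G)\leq2k$ and with $\beta(G\,\square\,G)$ arbitrarily large. We give a simpler proof, in which $G$ is the product of a comb and a clique, and $2k$ improves to $k+1$. A variant gives $O(\log k)$, which is the best possible order. We also shorten the proof of their upper bound in terms of doubly resolving sets, and we obtain their formula for the product of two cliques by counting the components of a graph.
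\end{abstract}

\maketitle

\section{Introduction}

A vertex $x$ of a graph $G$ \emph{resolves} two vertices $v,w$ if the distances $d(v,x)$ and $d(w,x)$ differ. A set $S$ \emph{resolves} $G$ if it contains such a vertex for any two distinct vertices of $G$. The least size of such a set is the \emph{metric dimension} $\beta(G)$. Graphs are finite and simple, and are connected whenever we measure distances in them. A graph is \emph{$k$-connected} if it has more than $k$ vertices and cannot be disconnected by deleting fewer than $k$ of them.

The \emph{cartesian product} \CP{G}{H} has a vertex $av$ for each $a\in V(G)$ and $v\in V(H)$. Two vertices are adjacent when they agree in one coordinate and are adjacent in the other. Each step of a path moves one coordinate, so
\begin{equation}\label{eqn:Distance}
d(av,xy)=d_G(a,x)+d_H(v,y).
\end{equation}

The metric dimension of graphs goes back to Slater \cite{Slater} and to Harary and Melter \cite{HM}. The basic reference for products is the paper of C\'aceres, Hernando, Mora, Pelayo, Puertas, Seara and Wood \cite{CHMPPSW}.\footnote{Statement numbers refer to the arXiv version of \cite{CHMPPSW}.} Later work treats infinite factors \cite{Infinite}, high powers \cite{JP} and stars \cite{DJ}; related parameters are surveyed in \cite{KY}. The theorem singled out as a main result in \cite{CHMPPSW} is Theorem~9.4: given $k\geq1$ and $n\geq2$, some $k$-connected graph $G$ satisfies
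\begin{equation}\label{eqn:Main}
\beta(G)\leq2k\qquad\text{and}\qquad\beta(\CP{G}{G})\geq n.
\end{equation}
The graph used there is the $k$-th power of a path with cliques attached by matchings. Its connectivity and its resolving set are left for the reader to check, and the lower bound passes through an auxiliary parameter $\psi$ and a lemma on projections. We know of no simpler proof in the literature.

Our main contribution is a complete proof of \eqref{eqn:Main} in three short paragraphs (Theorem~\ref{thm:Main}). The idea is to take $G$ itself to be a product, in which one factor supplies the connectivity and the other supplies the lower bound. The proof uses only \eqref{eqn:Distance} and can be read first. The graph has half as many vertices as the original one, and $2k$ drops to $k+1$.

Before that, we revisit two other principal results of \cite{CHMPPSW}, using one observation made in Section~\ref{sec:Components}. Section~\ref{sec:Doubly} proves that $\beta(\CP{G}{G})$ and $\psi(G)$ are within a factor of two of each other. The gain here is modest: the upper bound no longer needs cases, and the lower bound keeps its original proof. Section~\ref{sec:Complete} determines $\beta(\CP{K_n}{K_m})$ by a direct count. This replaces an exchange lemma, a recurrence, a separate theorem for large $n$, and an induction with four cases. Section~\ref{sec:Combs} contains the proof of \eqref{eqn:Main} and its logarithmic strengthening.

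\section{Components}\label{sec:Components}

Given $S\subseteq V(\CP{G}{H})$, let $\Gamma_S$ be the bipartite graph on the disjoint union of $V(G)$ and $V(H)$ in which $x$ is joined to $y$ whenever $xy\in S$. Reading a resolving set as a graph is a known device. Bailey and Cameron \cite{BC} use it for the Johnson graphs $J(n,2)$, and related auxiliary graphs appear for products of stars \cite{DJ} and direct products of cliques \cite{FU}.

\begin{lem}\label{lem:Components}
For vertices $av$ and $bw$ of \CP{G}{H}, define $\varphi$ on $V(\Gamma_S)$ by
\begin{align*}
\varphi(x)&:=d_G(b,x)-d_G(a,x)&&\text{for }x\in V(G),\\
\varphi(y)&:=d_H(v,y)-d_H(w,y)&&\text{for }y\in V(H).
\end{align*}
Then no vertex of $S$ resolves $av,bw$ if and only if $\varphi$ is constant on each component of $\Gamma_S$.
\end{lem}

\begin{proof}
By \eqref{eqn:Distance}, $d(bw,xy)-d(av,xy)=\varphi(x)-\varphi(y)$ for each $xy\in S$.
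\end{proof}

\section{Doubly Resolving Sets}\label{sec:Doubly}

Following \cite{CHMPPSW}, a set $B$ \emph{doubly resolves} a graph $H\neq K_1$ if, for all distinct $v,w\in V(H)$, the function $y\mapsto d(v,y)-d(w,y)$ takes at least two values on $B$. The least size of such a set is written $\psi(H)$.

\begin{thm}[{\cite[Theorem 4.1 and Lemma 4.2]{CHMPPSW}}]\label{thm:Doubly}
Any graphs $G,H\neq K_1$ satisfy\footnote{The first inequality and its proof also hold for $G=K_1$ if resolving sets are required to be nonempty. Elsewhere we take $\beta(K_1)=0$.}
\[
\beta(\CP{G}{H})\leq\beta(G)+\psi(H)-1
\qquad\text{and}\qquad
\psi(G)\leq2\,\beta(\CP{G}{G}).
\]
\end{thm}

\begin{proof}
Let $A$ resolve $G$ and let $B$ doubly resolve $H$. Let $S\subseteq A\times B$ be the edge set of any spanning tree of the complete bipartite graph between $A$ and $B$, so that $|S|=|A|+|B|-1$. If no vertex of $S$ resolves $av,bw$, then $\varphi$ is constant on $A\cup B$ by Lemma~\ref{lem:Components}. Constancy on $B$ gives $v=w$. So the constant is $0$, and vanishing on $A$ gives $a=b$. Thus $S$ resolves \CP{G}{H}.

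For the second inequality we argue as in \cite{CHMPPSW}. Let $S$ resolve \CP{G}{G}. If $v\neq w$, then some $xy\in S$ resolves $vw,wv$, which by \eqref{eqn:Distance} says that $d(v,x)-d(w,x)\neq d(v,y)-d(w,y)$. So the at most $2|S|$ coordinates of the vertices in $S$ doubly resolve $G$.
\end{proof}

A nonconstant function is nonzero somewhere, so $\beta(G)\leq\psi(G)$. Hence
\[
\tfrac12\psi(G)\leq\beta(\CP{G}{G})\leq\beta(G)+\psi(G)-1\leq2\psi(G)-1.
\]

\section{Complete Graphs}\label{sec:Complete}

The next theorem is proved by induction in \cite{CHMPPSW}. Kuziak, Peterin and Yero \cite{KPY} also use induction for the complementary graph.

\begin{thm}[{\cite[Theorem 6.1]{CHMPPSW}}]\label{thm:Cliques}
If $n\geq m\geq1$, then
\[
\beta(\CP{K_n}{K_m})=\max\bigl\{n-1,\ \floor{\tfrac23(n+m-1)}\bigr\}.
\]
\end{thm}

Comparing $2(n+m-1)$ with $3n-1$ shows that the first term attains the maximum when $n\geq2m-1$, and the second does when $n\leq2m-1$. This is the form given in \cite{CHMPPSW}.

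Let $X:=V(K_n)$ and $Y:=V(K_m)$. The \emph{type} of a set $Z\subseteq X\cup Y$ is $(|Z\cap X|,|Z\cap Y|)$. The types $(1,0)$, $(0,1)$ and $(1,1)$ are \emph{small}. Call $Z$ \emph{closed} if it is a union of components of $\Gamma_S$. The following criterion is a reformulation of \cite[Lemma 6.2]{CHMPPSW}.

\begin{lem}\label{lem:Closed}
A set $S$ resolves \CP{K_n}{K_m} if and only if no two disjoint closed sets have the same small type.
\end{lem}

\begin{proof}
For distinct vertices $av,bw$, the function $\varphi$ of Lemma~\ref{lem:Components} has values in $\{-1,0,1\}$. So the pair is unresolved exactly when $\varphi^{-1}(1)$ and $\varphi^{-1}(-1)$ are both closed. These sets are $\{a\}$ and $\{b\}$ if $v=w$; they are $\{w\}$ and $\{v\}$ if $a=b$; and otherwise they are $\{a,w\}$ and $\{b,v\}$. As $av$ and $bw$ vary, we obtain precisely the pairs of disjoint sets of the same small type.
\end{proof}

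\begin{proof}[Proof of Theorem~\ref{thm:Cliques}]
The claimed value equals $n+m-r$, where
\[
r:=\min\bigl\{m+1,\ \floor{\tfrac13(n+m+4)}\bigr\}.
\]

Let $S$ be a resolving set, and let $\Gamma_S$ have $c$ components. By Lemma~\ref{lem:Closed}, each small type occurs at most once among the components. A component that misses $Y$ has type $(1,0)$, so $c\leq m+1$. The components with fewer than three vertices are those of type $(1,0)$, $(0,1)$ or $(1,1)$, and they fall short of three by $2$, $2$ and $1$ respectively. They cannot all occur, since the union of the first two would have the type of the third. Thus $n+m\geq3c-4$. Hence $c\leq r$, and $|S|\geq n+m-c\geq n+m-r$.

Now we construct a resolving set. If $m=1$, any $n-1$ vertices will do. If $n=m=2$, two adjacent vertices of the $4$-cycle will do. Otherwise $t:=r-2$ satisfies $1\leq t\leq m-1$ and $3t\leq n+m-2$. Leave one vertex $x\in X$ and one vertex $y\in Y$ isolated, and choose $t$ disjoint edges between $X\setminus\{x\}$ and $Y\setminus\{y\}$. At least $t$ further vertices remain. Share them all among these edges, giving each edge at least one, and join each vertex to the end of its edge on the opposite side. The result is a forest $\Gamma_S$ with $r$ components, so $|S|=n+m-r$. Its only closed sets of small type are $\{x\}$, $\{y\}$ and $\{x,y\}$. Their types differ, so $S$ is resolving by Lemma~\ref{lem:Closed}.
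\end{proof}

\section{Combs}\label{sec:Combs}

The \emph{comb} $B_n$ consists of a path $(1,0),(2,0),\dots,(n,0)$ and, for each $i$, a leaf $(i,1)$ adjacent to $(i,0)$. Combs are the examples for $k=1$ in \cite{CHMPPSW}, and the unresolved pair below is adapted from Lemma~9.2 of that paper. That lemma concerns leaves, which a $2$-connected graph does not have. However, the distance identity satisfied by a leaf survives multiplication by any graph, while multiplication raises connectivity, as Sabidussi \cite{Sabidussi} showed. This suggests the following proof of \eqref{eqn:Main}, which relies on neither result.

\begin{thm}\label{thm:Main}
Let $k\geq1$ and $n\geq2$. Then $G:=\CP{B_n}{K_k}$ is $k$-connected,
\[
\beta(G)\leq k+1\leq 2k,\qquad\text{and}\qquad\beta(\CP{G}{G})\geq n.
\]
\end{thm}

\begin{proof}
The $2nk$ vertices of $G$ form $k$ disjoint copies of $B_n$. Deleting fewer than $k$ vertices leaves one copy intact, and every vertex outside this copy has a neighbour in it. So $G$ is $k$-connected.

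Write the vertices of $G$ as $(i,e,a)$, where $(i,e)\in V(B_n)$ and $1\leq a\leq k$. By \eqref{eqn:Distance},
\begin{align*}
d\bigl((i,e,a),(1,0,b)\bigr)&=e+i-1+d_{K_k}(a,b)\qquad(1\leq b\leq k),\\
d\bigl((i,e,a),(n,0,1)\bigr)&=e-i+n+d_{K_k}(a,1).
\end{align*}
The first expression has its unique minimum at $b=a$. So these $k+1$ distances determine $a$, then $e+i$ and $e-i$, and therefore $(i,e,a)$. Thus $\beta(G)\leq k+1$.

Call $i$ the \emph{index} of $(i,e,a)$, and put $u_i:=(i,0,1)$ and $w_i:=(i,1,1)$. Since $(i,1)$ is a leaf of $B_n$, \eqref{eqn:Distance} gives $d(w_i,x)=d(u_i,x)+1$ whenever the index of $x$ is not $i$. Let $S$ be a set of fewer than $n$ vertices of \CP{G}{G}. The first coordinates of its members miss some index $i$, and the second coordinates miss some index $j$, possibly equal to $i$. For every $xy\in S$,
\[
d(w_iu_j,xy)=d(u_i,x)+d(u_j,y)+1=d(u_iw_j,xy).
\]
Since $w_iu_j\neq u_iw_j$, the set $S$ is not resolving. Thus $\beta(\CP{G}{G})\geq n$.
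\end{proof}

Taking $k=1$ recovers the more precise statement for trees in \cite[Theorem 9.3]{CHMPPSW}.

\begin{cor}
If $n\geq3$, then $\beta(B_n)=2$, $\psi(B_n)=n$, and $\beta(\CP{B_n}{B_n})\in\{n,n+1\}$.
\end{cor}

\begin{proof}
Theorem~\ref{thm:Main} gives $\beta(B_n)\leq2$ and $\beta(\CP{B_n}{B_n})\geq n$. Every vertex of the tree $B_n$ is equidistant from two of the three neighbours of $(2,0)$, so $\beta(B_n)=2$. A doubly resolving set contains each leaf $w_i$, since $d(w_i,x)-d(u_i,x)=1$ for all $x\neq w_i$. Conversely, the path between distinct vertices $v,w$ extends to a path between two leaves, at which $d(v,\cdot)-d(w,\cdot)$ takes the two values $\pm d(v,w)$. Hence $\psi(B_n)=n$, and Theorem~\ref{thm:Doubly} gives $\beta(\CP{B_n}{B_n})\leq n+1$.
\end{proof}

The last paragraph of the proof of Theorem~\ref{thm:Main} uses no property of $K_k$. It shows that $\beta(\CP{G}{G})\geq n$ whenever $G=\CP{B_n}{H}$, so we may choose $H$ to make $\beta(G)$ smaller still. We use a clique labelled by binary vectors, a familiar example in this subject; see \cite{Geneson,KSS}.

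\begin{thm}\label{thm:Log}
Given $k\geq1$ and $n\geq2$, some $k$-connected graph $G$ satisfies
\[
\beta(G)\leq\ceil{\log_2k}+3\qquad\text{and}\qquad\beta(\CP{G}{G})\geq n.
\]
\end{thm}

\begin{proof}
Let $t:=\ceil{\log_2k}+1$. Form $H$ from a clique on $\{0,1\}^t$ by adding pairwise nonadjacent vertices $z_0,\dots,z_t$. Join $z_0$ to the whole clique, and for $p\geq1$ join $z_p$ to the vectors $v$ with $v_p=1$. Let $G:=\CP{B_n}{H}$. As just noted, $\beta(\CP{G}{G})\geq n$.

Each $z_p$ has at least $2^{t-1}\geq k$ neighbours in the clique, so $H$ is $k$-connected. After fewer than $k$ vertices of $G$ are deleted, some copy of $B_n$ is intact, and what remains of each copy of $H$ is connected and meets it. So $G$ is $k$-connected.

Any two of $z_0,\dots,z_t$ are at distance two, through the all-ones vector. Hence the vector $\bigl(d(v,z_p)-d(v,z_0)\bigr)_{p=1}^t$ equals $(1-v_1,\dots,1-v_t)$ if $v$ is in the clique. It equals $(2,\dots,2)$ if $v=z_0$, and it is $-2$ times the $q$-th unit vector if $v=z_q$ with $q\geq1$. These vectors are distinct, so $\{z_0,\dots,z_t\}$ doubly resolves $H$. By Theorem~\ref{thm:Doubly}, $\beta(G)\leq\beta(B_n)+t\leq t+2$.
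\end{proof}

Geneson, Kaustav and Labelle \cite{GKL} observed that a vertex in a resolving set of size $b$ has at most $3^{b-1}$ neighbours, because a neighbour has only three possible distances to each other vertex of the set. So every $k$-connected graph has metric dimension at least $1+\log_3k$, and the bound on $\beta(G)$ in Theorem~\ref{thm:Log} is optimal up to a constant factor.

\end{document}
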